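\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\JLL}{\mathrm{JLL}}

\begin{document}
\allowdisplaybreaks

\title[A converse to the JLL conditions]{A sharp converse to the JLL conditions in the Nonnegative Inverse Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A list of $n$ complex numbers is called \emph{realisable} when some entrywise nonnegative matrix has it as its spectrum. Realisable lists satisfy the inequalities of Johnson, Loewy and London, which involve $n$. We prove a converse: for a fixed spectral gap and large $n$, a list is realisable as soon as it satisfies these inequalities with $n$ replaced by $cn/\log n$. The same result determines the least order of a realising matrix in the Boyle--Handelman theorem up to a factor $O(\log n)$, and we show that this factor cannot be improved. The realising matrices are explicit. They also allow the diagonal to be prescribed, and they give a polynomial bound on the order in the Kim--Ormes--Roush theorem for integer matrices.
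\end{abstract}

\maketitle

\section{Introduction}

The \emph{Nonnegative Inverse Eigenvalue Problem} (NIEP) asks for a description of the spectra of entrywise nonnegative $n\times n$ matrices. Such spectra are called \emph{realisable}. The classical obstructions to the realisability of $\sigma:=(\lambda_1,\ldots,\lambda_n)$ are expressed through the power sums
\[
s_k=s_k(\sigma):=\sum_{i=1}^n\lambda_i^k.
\]

\begin{theorem}[\bf Classical necessary conditions]\label{thm:Necessary}
Every realisable list $\sigma$ of length $n$ has the following properties:
\begin{enumerate}
\item[\textup{(i)}] $\sigma$ is self-conjugate;
\item[\textup{(ii)}] $\sigma$ contains its \emph{Perron root} $\rho:=\max_i|\lambda_i|$;
\item[\textup{(iii)}] $s_k\geq0$ for all $k\geq1$;
\item[\textup{(iv)}] $s_k^m\leq n^{m-1}s_{km}$ for all $k,m\geq1$.
\end{enumerate}
\end{theorem}

The inequalities (iv) are the \emph{JLL conditions} of Johnson \cite{Johnson} and Loewy and London \cite{LoewyLondon}. Conditions (i)--(iv) are not sufficient in general, and the NIEP is open for $n\geq5$; see the survey \cite{Survey}. They are sufficient for lists in the left half-plane:

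\begin{theorem}{\bf\cite{LaffeySmigoc}}\label{thm:LS}
A self-conjugate list $(\rho,\lambda_2,\ldots,\lambda_n)$ with $\rho\geq0$ and $\mathrm{Re}\,\lambda_i\leq0$ for $i\geq2$ is realisable precisely when $s_1\geq0$ and $s_1^2\leq ns_2$.
\end{theorem}

Ellard and \v{S}migoc \cite{EllardSmigoc} went on to find all possible diagonals of the realising matrices for these lists, using the sum of a companion matrix and a diagonal matrix.

For lists in general position, the main known result allows zeros to be appended. For $N\geq n$, let $\sigma_N$ denote $\sigma$ together with $N-n$ zeros, and let $N(\sigma)$ be the least $N\geq n$ for which $\sigma_N$ is realisable.

\begin{theorem}{\bf\cite{BoyleHandelman}}\label{thm:BH}
Let $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$ be self-conjugate, with $\rho>|\lambda_i|$ for $i\geq2$. Some $\sigma_N$ is the spectrum of a primitive matrix if and only if $s_k\geq0$ for all $k$, and $s_k>0$ implies $s_{km}>0$ for all $m$.
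\end{theorem}

Kim, Ormes and Roush \cite{KimOrmesRoush} proved the corresponding theorem for integer matrices. What separates Theorem \ref{thm:BH} from the NIEP is the value of $N(\sigma)$, since $\sigma$ is realisable exactly when $N(\sigma)=n$. The original proof gives no useful bound on $N(\sigma)$ (see the discussion in \cite{BoyleSchmieding}). Laffey \cite{Laffey} found a constructive proof when $s_k>0$ for all $k\geq2$, with a bound which grows at least exponentially in $n$. Other constructions and special cases appear in \cite{Cronin, LaffeyLoewySmigoc, ClassicExample, McNewOrmes}.

In this paper, we show that the JLL conditions determine $N(\sigma)$ up to a logarithmic factor. Let $J(\sigma)$ be the least real number $J\geq1$ which can replace $n$ in (iv). If the ratio $\max_{i\geq2}|\lambda_i|/\rho$ is bounded away from $1$, then
\begin{equation}\label{eq:Intro}
\max\{n,J(\sigma)\}\leq N(\sigma)\leq O\big(\max\{n,J(\sigma)\log n\}\big),
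\end{equation}
and the logarithm is needed. If $n$ is large and $J(\sigma)\log n$ is at most a small multiple of $n$, then $\sigma$ is realisable with no zeros appended. Nothing is assumed about the arguments of the $\lambda_i$.

Among the consequences is an exact solution of the NIEP, by the two conditions of Theorem \ref{thm:LS}, whenever $\rho\geq Cn^{1/3}\max_{i\geq2}|\lambda_i|$. Our proofs use neither Theorem \ref{thm:BH} nor its integer version, and they yield both.

\section{Statement of main result}

Let $n\geq2$ and $\delta>0$. We say that $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$ has \emph{gap} $\delta$ if $\rho>0$ and $|\lambda_i|\leq e^{-\delta}\rho$ for $i\geq2$. We put
\[
\kappa:=1+\frac{1}{\delta}\log\Big(n+\frac1\delta\Big).
\]
For real $J\geq1$, a sequence $(\xi_k)$ \emph{satisfies} $\JLL(J)$ if
\[
\xi_k\geq0\quad\text{and}\quad\xi_k^m\leq J^{m-1}\xi_{km}\hspace{2mm}:\hspace{6mm}k,m=1,2,\ldots
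\]
A list satisfies $\JLL(J)$ if its power sums do. The letter $C$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{thm:Main}
Let $\sigma$ be a self-conjugate list of length $n$ which has gap $\delta$ and satisfies $\JLL(J)$. If
\begin{equation}\label{eq:MainBound}
N\geq\max\{n,\;C\kappa(J+\kappa)\},
\end{equation}
then $\sigma_N$ is the spectrum of a primitive nonnegative matrix.
\end{theorem}

If $\sigma_N$ is realisable, then $\sigma$ satisfies $\JLL(N)$. Hence Theorem \ref{thm:Main} gives \eqref{eq:Intro}. It also gives a sufficient condition in the NIEP itself: if $n\geq2C\kappa^2$, then $\JLL(n/(2C\kappa))$ implies that $\sigma$ is realisable. Every term in \eqref{eq:MainBound} is needed:

\begin{theorem}\label{thm:Sharp}
There are absolute constants $c>0$ and $n_0$ with the following property. Whenever $n\geq n_0$, $n^{-2/3}\leq\delta\leq1$ and $J\geq2$, there is a self-conjugate list $\sigma$ of length $n$ which has gap $\delta$, satisfies $\JLL(J)$, and has
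\[
N(\sigma)\geq c\,\kappa(J+\kappa).
\]
\end{theorem}

We make no claim of optimality when $\delta<n^{-2/3}$. Our constants are effective but very large, so the results are not intended for small orders.

Next we turn to the question studied in \cite{EllardSmigoc}. The JLL conditions have a version which takes the diagonal into account.

\begin{observation}\label{obv:Diagonal}
If $\sigma_N$ is the spectrum of a nonnegative matrix $A$ with diagonal $\Delta:=(a_1,\ldots,a_N)$, then the sequence $\xi_k:=s_k(\sigma)-s_k(\Delta)$ has $\xi_1=0$ and satisfies $\JLL(N)$.
\end{observation}

Indeed, $x_i:=(A^k)_{ii}-a_i^k$ is nonnegative and $(A^{km})_{ii}\geq(a_i^k+x_i)^m\geq a_i^{km}+x_i^m$, so the claim follows from H\"older's inequality. This too has a converse. (For prescribed submatrices without bounds on the order, see \cite{BoyleHandelman}.)

\begin{theorem}\label{thm:Diagonal}
Let $\sigma$ be a self-conjugate list of length $n$ with gap $\delta$, and let $\Delta$ be a list of $N\geq n$ numbers in $[0,e^{-\delta}\rho]$. Suppose that $\xi_k:=s_k(\sigma)-s_k(\Delta)$ has $\xi_1=0$ and satisfies $\JLL(J)$. If $\Delta$ contains at least $C\kappa(J+\kappa+s_1(\sigma)/\rho)$ zeros, then $\sigma_N$ is the spectrum of a primitive matrix with diagonal $\Delta$.
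\end{theorem}

For integer matrices, define $\nu_k$ by $s_k=\sum_{d\mid k}\nu_d$. In the multigraph of a nonnegative integer matrix with spectrum $\sigma_N$, the number $\nu_k$ counts the closed walks of length $k$ and least period $k$. Hence $\nu_k\geq0$ is necessary.

\begin{theorem}\label{thm:Integer}
Let $\sigma$ be as in Theorem \ref{thm:Main}. Suppose also that $\rho\geq e^\delta$, that $(x-\rho)\prod_{i\geq2}(x-\lambda_i)$ has integer coefficients, and that $\nu_k\geq0$ for all $k$. If
\[
N\geq\max\{n,\;C(\kappa+\delta^{-4})^4J\},
\]
then $\sigma_N$ is the spectrum of a primitive matrix with nonnegative integer entries.
\end{theorem}

All of our realising matrices have the same form. Let $p_1,\ldots,p_r$ be monic polynomials whose degrees $d_1,\ldots,d_r\geq1$ sum to $N$. Let $C_j$ be the companion matrix of $p_j$, with the coefficients in its last row. Let $A_0$ be the matrix which has diagonal blocks $C_1,\ldots,C_r$, all superdiagonal entries equal to $1$, and zeros elsewhere. We consider
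\begin{equation}\label{eq:A}
A:=A_0+\mathbf{e}_N\,[\,b_1\;\;b_2\;\;\cdots\;\;b_N\,],
\end{equation}
where $\mathbf e_N$ is the last standard basis vector. Cut $(b_1,\ldots,b_N)$ into consecutive segments of lengths $d_1,\ldots,d_r$. Let $q_j$ be the polynomial whose coefficients, constant term first, form the $j$-th segment.

These \emph{multi-block companion matrices} are due to Laffey and to Laffey and \v{S}migoc (see \cite{ClassicExample} and the account in \cite{Cronin}). The matrices of \cite{EllardSmigoc} are the case $d_1=\cdots=d_r=1$. The following lemma is known, and we include its short proof.

\begin{lemma}\label{lem:CharPol}
The characteristic polynomial of $A$ is
\begin{equation}\label{eq:CharPol}
F:=p_1\cdots p_r-\sum_{j=1}^rq_j\,p_1\cdots p_{j-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathbf v$ be the column whose $j$-th segment is $p_1\cdots p_{j-1}(1,x,\ldots,x^{d_j-1})^T$. Then $(xI-A_0)\mathbf v=p_1\cdots p_r\mathbf e_N$, and so $(xI-A)\mathbf v=F\mathbf e_N$. The first entry of $\mathbf v$ and the $(N,1)$ cofactor of $xI-A$ both equal $1$. Now apply Cramer's rule.
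\end{proof}

The difficulty lies in choosing the $p_j$ so that $A$ is nonnegative. We will use many weighted cycles to reproduce the first $K$ power sums of $\sigma$, where $K$ is comparable to $\kappa$. In front of these we place one block which has no short cycles and whose Perron root is slightly less than $\rho$. This block will control the signs of the $b_i$.

Two ideas here have precedents. Removing factors from $\det(I-tA)$ until the remaining power series has coefficients of one sign is the method of \cite{KimOrmesRoush}. Obtaining signs from a dominant pole is standard in positive realisation theory \cite{BenvenutiFarina}.

\section{Computing the last row}

Given the $p_j$ and a monic polynomial $F$ of degree $N$, repeated division produces unique polynomials $q_j$ with $\deg q_j<d_j$ satisfying \eqref{eq:CharPol}. We take $F$ to be the polynomial with roots $\sigma_N$, and write
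\[
f(t):=t^NF(1/t)=(1-\rho t)\prod_{i=2}^n(1-\lambda_it),\qquad P_j(t):=t^{d_j}p_j(1/t)=\sum_iP_{j,i}t^i.
\]
Let $E_j:=d_{j+1}+\cdots+d_r$, and define $v_k^{(j)}$ by
\[
\frac{f(t)}{P_1(t)\cdots P_j(t)}=1-\sum_{k\geq1}v_k^{(j)}t^k.
\]

\begin{lemma}\label{lem:LastRow}
For $1\leq l\leq d_j$, the coefficient of $x^{d_j-l}$ in $q_j$ is
\[
\sum_{i=0}^{l-1}P_{j,i}\,v^{(j)}_{E_j+l-i}.
\]
In particular, if $p_j=x^{d_j}-w$, this coefficient is $v^{(j)}_{E_j+l}$.
\end{lemma}
\begin{proof}
Divide \eqref{eq:CharPol} by $p_1\cdots p_j$ and expand at $x=\infty$. The left-hand side becomes $x^{E_j}(1-\sum_kv_k^{(j)}x^{-k})$. The right-hand side is a polynomial, minus $q_j/p_j$, minus terms $q_i/(p_i\cdots p_j)$ with $i<j$. Each of these last terms is $O(x^{-d_j-1})$. Therefore
\[
\frac{q_j}{p_j}=\sum_{l=1}^{d_j}v^{(j)}_{E_j+l}\,x^{-l}+O(x^{-d_j-1}).
\]
Multiplying by $p_j$ gives the result.
\end{proof}

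\begin{remark}
Replacing $F$ and each $p_j$ by $\rho^NF(x/\rho)$ and $\rho^{d_j}p_j(x/\rho)$ multiplies each coefficient of $q_j$ by a power of $\rho$. We may therefore normalise the Perron root to $1$. Also, if $F$ and the $p_j$ have integer coefficients, then so do the $q_j$.
\end{remark}

\section{Choosing the blocks}

For a power series $\phi=\sum\phi_kt^k$, the norm $\|\phi\|_r:=\sum|\phi_k|r^k$ is submultiplicative. If $\phi_0=1$, the \emph{power sums} of $\phi$ are the numbers $\pi_k$ defined by $\phi=\exp(-\sum_{k\geq1}\pi_kt^k/k)$. Thus the power sums of $f$ are the $s_k$.

The first block is built from the classical generating function
\[
\Phi(t):=\exp\Big(\sum_{k=1}^K\frac{t^k}{k}\Big)=\sum_{k\geq0}\varphi_kt^k
\]
for permutations with no cycle longer than $K$.

\begin{lemma}\label{lem:Leading}
Let $u$ be an integer exceeding a suitable absolute constant, let $1\leq K\leq u^4$, and put $M:=uK$ and $R:=u^{1/(8K)}$. Let $Q:=\sum_{k=0}^M\varphi_kt^k$.
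\begin{enumerate}
\item[\textup{(i)}] We have $(1-t)Q=1-\sum_{i=K+1}^{M+1}g_it^i$, where $g_i\geq0$, $\sum g_i=1$ and $g_{M+1}\geq M^{-u}$.
\item[\textup{(ii)}] Let $\widetilde Q$ be a polynomial with $\widetilde Q(0)=1$ and $\|\widetilde Q-Q\|_{R^5}\leq\exp(-u^{3/4})$, for example $Q$ itself. Then the power sums of $(1-t)\widetilde Q$ satisfy $|\pi_k-1|\leq R^{-4k}$ for $k>K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi_k:=0$ for $k<0$. Differentiating $\Phi$ gives $k\varphi_k=\varphi_{k-1}+\cdots+\varphi_{k-K}$. Subtracting consecutive instances of this identity gives
\[
i(\varphi_{i-1}-\varphi_i)=\varphi_{i-1-K}\hspace{2mm}:\hspace{6mm}i\geq1.
\]
Hence $g_i=\varphi_{i-1-K}/i$ for $i\leq M$, which is nonnegative and vanishes for $i\leq K$. Furthermore, $g_{M+1}=\varphi_M\geq M^{-u}$, because $\varphi_k\geq\varphi_{k-K}/k$. Setting $t=1$ gives $\sum g_i=1$. This proves (i).

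For $a>0$, we have
\begin{equation}\label{eq:PhiNorm}
\|\Phi^{\pm1}\|_{R^a}\leq\exp\Big(\sum_{k=1}^K\frac{R^{ak}}{k}\Big)\leq\exp\big(u^{a/8}(1+4\log u)\big).
\end{equation}
Since $R^{-M}=u^{-u/8}$, it follows for large $u$ that
\[
\|\Phi-Q\|_{R^5}\leq R^{-M}\|\Phi\|_{R^6}\leq\exp(-u^{3/4}).
\]
Using \eqref{eq:PhiNorm} with $a=5$, we obtain $\|\widetilde Q/\Phi-1\|_{R^5}\leq u^{-5}$, and so $\|\log(\widetilde Q/\Phi)\|_{R^5}\leq2u^{-5}$. Now
\[
\log\big((1-t)\widetilde Q\big)=-\sum_{k>K}\frac{t^k}{k}+\log(\widetilde Q/\Phi).
\]
Therefore $|\pi_k-1|\leq2u^{-5}kR^{-5k}$ for $k>K$. Finally, $kR^{-k}\leq1/\log R=8K/\log u\leq u^4$, which proves (ii).
\end{proof}

Until Section \ref{sec:Sharp}, we take $u=K$, so that
\[
R=K^{1/(8K)},\qquad R^{-4k}=K^{-k/(2K)},
\]
and we write $D:=K^2+1$. We assume that $K\geq K_0$, where $K_0$ is an absolute constant large enough for the finitely many inequalities in $K$ used below.

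We call
\[
P(t)=1-\sum_{i=K+1}^Dg_i(\mu t)^i
\]
a \emph{leading polynomial} if the following conditions hold:
\begin{enumerate}
\item[(L1)] $g_i\geq0$, $\sum g_i=1$ and $g_D\geq K^{-3K}$;
\item[(L2)] $\frac12K^{-5/4}\leq1-\mu\leq K^{-5/4}$;
\item[(L3)] the power sums of $P$ satisfy $|\pi_k-\mu^k|\leq R^{-4k}$ for $k>K$.
\end{enumerate}
By Lemma \ref{lem:Leading}, $(1-\mu t)Q(\mu t)$ is a leading polynomial when $\mu=1-K^{-5/4}$.

The other blocks are cycles. A \emph{cycle} of length $d$ and weight $w\geq0$ is the block with $p_j=x^d-w$. For a finite family $\mathcal C$ of cycles $(d,w)$, let $L$ be the sum of the lengths, and let $\tau_k$ be the power sums of $\prod_{\mathcal C}(1-wt^d)$. Thus
\[
\tau_k=\sum_{(d,w)\in\mathcal C,\;d\mid k}d\,w^{k/d}.
\]
All our families will satisfy $\tau_k\leq3R^{-4k}$ for $k>K$. Letting $k\to\infty$ through the multiples of $d$, we then find that $w\leq R^{-4d}$, and so $wR^d\leq R^{-3}$. Hence we may define
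\[
\beta:=\sum_{(d,w)\in\mathcal C}\log\frac{1+wR^d}{1-wR^d}.
\]
Since $1-R^{-3}\geq1/K$, each term of this sum is at most $\log2K$.

\begin{lemma}\label{lem:Cycles}
Let $(\xi_k)$ satisfy $\JLL(J)$, and suppose that $\xi_k\leq2$ for $k\geq K/4$. Put $J':=J+K$. Then there is a family of cycles with
\[
\tau_k=\xi_k\;\;(k\leq K),\qquad\tau_k\leq R^{-4k}\;\;(k>K),\qquad L\leq9KJ',\qquad\beta\leq10J'\log K.
\]
\end{lemma}
\begin{proof}
For each $d\leq K$, choose a multiple $N_d$ of $d$ with $8J'\leq N_d\leq9J'$. Define $c_1,\ldots,c_K$ recursively by
\begin{equation}\label{eq:Recursion}
c_k:=\xi_k-\sum_{dm=k,\;m\geq2}\frac{c_d^m}{N_d^{m-1}}.
\end{equation}
If $0\leq c_d\leq\xi_d$ for $d<k$, then $\JLL(J)$ shows that the term with index $m$ is at most $8^{1-m}\xi_k$. Hence $0\leq c_k\leq\xi_k$ by induction. For each $d\leq K$, take $N_d/d$ cycles of length $d$ and weight $c_d/N_d$. Then $\tau_k=\xi_k$ for $k\leq K$, and $L\leq9KJ'$.

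Put $x_d:=\min\{1,2d/K\}$. The integer $m:=\lceil K/(4d)\rceil$ satisfies $dm\geq K/4$ and $m\leq1/x_d$. Therefore
\begin{equation}\label{eq:xiBound}
\xi_d\leq (J')^{1-1/m}\xi_{dm}^{1/m}\leq2(J')^{1-x_d},
\end{equation}
and the cycles of length $d$ have weight at most $\frac14(J')^{-x_d}$.

Now let $k=dm>K$, where $d\leq K$. Then $m\geq2$. If $x_d=1$, then $mx_d-1\geq m/2\geq k/(2K)$. Otherwise, $mx_d-1=2k/K-1\geq k/K$. In both cases,
\begin{equation}\label{eq:TailBound}
(J')^{1-mx_d}\leq K^{-k/(2K)}=R^{-4k}.
\end{equation}
Hence $\tau_k\leq\sum_{m\geq2}9\cdot4^{-m}R^{-4k}\leq R^{-4k}$.

Finally, $x_d\geq d/K$ gives $wR^d\leq\frac14$ for every cycle. So $\beta$ is at most the number of cycles, which is at most $9J'(1+\log K)\leq10J'\log K$.
\end{proof}

\section{Proof of main result}

The central step is to show that any family of cycles which matches the first $K$ power sums can be completed to an exact realisation.

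\begin{proposition}\label{prop:Completion}
Let $\sigma$ be a self-conjugate list of length $n$ with Perron root $1$ and some gap. Let $P$ be a leading polynomial, and let $\mathcal C$ be a family of cycles such that
\[
\tau_k=s_k\;\;(k\leq K),\qquad|s_k-1|\leq R^{-4k}\;\text{ and }\;\tau_k\leq3R^{-4k}\;\;(k>K).
\]
Suppose that
\begin{equation}\label{eq:CompletionBound}
N\geq\max\Big\{n,\;L+51K^2+\frac{16K\beta}{\log K}\Big\}.
\end{equation}
Take as blocks, in this order, $p_1:=x^DP(1/x)$, the cycles of $\mathcal C$, and $E:=N-D-L$ blocks with $p_j=x$. Then the matrix \eqref{eq:A} with spectrum $\sigma_N$ is nonnegative and primitive. Its nonzero diagonal entries are the nonzero weights of the cycles of length one.
\end{proposition}
\begin{proof}
Put $X:=R^K=K^{1/8}$ and $\gamma:=1-\mu$. By (L2),
\[
\tfrac12X^{-2}\leq\gamma K\leq X^{-2}\qquad\text{and}\qquad\mu\geq R^{-1/2}.
\]
Consider the series
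\[
H(t):=\frac{f(t)}{P(t)\prod_{\mathcal C}(1-wt^d)}=1-\sum_{k\geq1}U_kt^k.
\]
Its first $K$ power sums vanish, so $U_k=0$ for $k\leq K$. We will show that for $k>K$, the sequence $U_k$ is close to a positive geometric sequence.

Write
\begin{equation}\label{eq:HZ}
H(t)=\frac{1-t}{1-\mu t}\,Z(t),\qquad Z(t)=\exp\Big(\sum_{k\geq1}\frac{z_kt^k}{k}\Big)=\sum_{k\geq0}Z_kt^k.
\end{equation}
Then $z_k=(1-s_k)+(\pi_k-\mu^k)+\tau_k$, where the $\pi_k$ are the power sums of $P$. For $k\leq K$, this equals $1-\mu^k\in[0,\gamma k]$. For $k>K$, the hypotheses and (L3) give $|z_k|\leq5R^{-4k}$. Hence
\[
|z_k|R^k\leq\frac{k}{KX}\;\;(k\leq K),\qquad|z_k|R^k\leq5R^{-3k}\;\;(k>K).
\]
In particular, $|z_k|R^k\leq1/X$ for all $k$. Since $K(R^3-1)\geq3\log X$, we also have
\[
\sum_{k\geq1}\frac{|z_k|R^k}{k}\leq\frac1X+\frac{5X^{-3}}{K(R^3-1)}\leq\frac2X,\qquad\text{and so}\qquad\|Z-1\|_R\leq\frac3X.
\]
For $k>K$, the identity $kZ_k=z_k+\sum_{j=1}^{k-1}z_jZ_{k-j}$ now gives
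\[
k|Z_k|R^k\leq5X^{-3}+3X^{-2}\leq4X^{-2}\leq8\gamma K,
\]
and therefore $|Z_k|\leq8\gamma R^{-k}$.

By \eqref{eq:HZ}, $U_k=\gamma\sum_{j<k}\mu^{k-1-j}Z_j-Z_k$. Let $a:=Z(1/\mu)/\mu$. Since $1/\mu\leq R$, we have $a\geq1-3/X\geq\frac12$. For $k>K$,
\begin{align}
|U_k-\gamma a\mu^k|&\leq\gamma\sum_{j\geq k}\mu^{k-1-j}|Z_j|+|Z_k|\notag\\
&\leq\gamma\mu^{-1}R^{-k}\|Z-1\|_R+8\gamma R^{-k}\leq9\gamma R^{-k}.\label{eq:Uk}
\end{align}
The ratio of this error to $\gamma a\mu^k$ is at most $18R^{-k/2}\leq18X^{-1/2}<1$. Hence $U_k>0$ for $k>K$.

Next, let $\Pi$ be the product of the polynomials $1-wt^d$ over any subfamily of $\mathcal C$, and let $L'$ be the total length of that subfamily. Then $\Pi(1/\mu)\geq\prod(1-wR^d)>0$ and $\|\Pi\|_R\leq\prod(1+wR^d)$, so $\|\Pi\|_R\leq e^\beta\Pi(1/\mu)$. Write $H\Pi=1-\sum_kV_kt^k$. If $k>E+L'$, then $V_k=\sum_i\Pi_iU_{k-i}$ involves only indices $k-i>E>K$. Thus \eqref{eq:Uk} gives
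\begin{equation}\label{eq:Vk}
V_k=\gamma a\,\Pi(1/\mu)\,\mu^k(1+\theta_k),\qquad|\theta_k|\leq18e^\beta R^{-E/2}.
\end{equation}
By \eqref{eq:CompletionBound}, $E\geq49K^2+16K\beta/\log K$. Consequently,
\begin{equation}\label{eq:theta}
|\theta_k|\leq18K^{-49K/16}<\tfrac12K^{-3K}\leq\tfrac12g_D.
\end{equation}

We can now read off the signs in the last row from Lemma \ref{lem:LastRow}. There are three kinds of block.

If $p_j$ is one of the last $E$ blocks, then $f/(P_1\cdots P_j)=H$. So $q_j$ is the constant $U_{E_j+1}\geq0$.

If $p_j$ is a cycle of $\mathcal C$, then $f/(P_1\cdots P_j)=H\Pi$, where $\Pi$ corresponds to the cycles of $\mathcal C$ which come after $p_j$. Here $E_j=E+L'$, and the coefficients of $q_j$ are the numbers $V_{E_j+l}$. These are positive by \eqref{eq:Vk} and \eqref{eq:theta}.

For $j=1$, we have $f/P=H\Pi$, where $\Pi$ corresponds to all of $\mathcal C$, and $E_1=E+L$. Let $1\leq l\leq D$ and $k:=E_1+l$. The coefficient of $x^{D-l}$ in $q_1$ is
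\[
V_k-\sum_{i<l}g_i\mu^iV_{k-i}=\gamma a\,\Pi(1/\mu)\,\mu^k\Big(1+\theta_k-\sum_{i<l}g_i(1+\theta_{k-i})\Big).
\]
Since $1-\sum_{i<l}g_i\geq g_D$, this is positive by \eqref{eq:theta}.

The matrix $A_0$ is nonnegative, and hence so is $A$. The superdiagonal and the $(N,1)$ entry of $A$ are positive, so $A$ is irreducible. It is primitive because $1$ is its only eigenvalue of modulus $1$. The statement about the diagonal holds because $C_1$ has zero diagonal and $b_N=U_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Assume that $\rho=1$. Let $K$ be the least integer with
\begin{equation}\label{eq:K}
K\geq\max\Big\{K_0,\;\frac8\delta\log\Big(n+\frac1\delta\Big)\Big\},
\end{equation}
so that $K=O(\kappa)$.

Any $K$ satisfying \eqref{eq:K} has $\delta K\geq\log K$. This is clear if $\delta\geq1$. If $\delta<1$, the inequality $\delta x\geq\log x$ holds at $x=8\delta^{-1}\log(2+\delta^{-1})$, since this number is at most $(2+\delta^{-1})^8$. It then holds for all larger $x$, because $x/\log x$ increases for $x\geq e$.

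We also have $n\leq e^{\delta K/8}$. Hence $ne^{-\delta K}\leq K^{-1/2}$, and so
\begin{equation}\label{eq:Mixing}
|s_k-1|\leq ne^{-\delta k}\leq(ne^{-\delta K})^{k/K}\leq R^{-4k}\hspace{2mm}:\hspace{6mm}k\geq K.
\end{equation}
Furthermore, $s_k\leq1+ne^{-\delta k}\leq2$ for $k\geq K/4$. Apply Lemma \ref{lem:Cycles} with $\xi_k=s_k$. For the resulting family,
\[
L+51K^2+\frac{16K\beta}{\log K}\leq220K(J+K).
\]
The theorem now follows from Proposition \ref{prop:Completion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Diagonal}]
Take $\rho=1$ and $K$ as above. Since $\xi_k\leq s_k(\sigma)$, Lemma \ref{lem:Cycles} applies to $(\xi_k)$. The cycles of length one which it produces have weight zero, because $\xi_1=0$. Enlarge this family by one cycle of length one and weight $a_i$ for each nonzero $a_i\in\Delta$.

Then $\tau_k=s_k(\sigma)$ for $k\leq K$. For $k>K$, we use $s_1(\Delta)=s_1(\sigma)\leq n$ and \eqref{eq:Mixing} to obtain
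\[
s_k(\Delta)\leq ne^{-\delta(k-1)}\leq R^{-4(k-1)}\leq2R^{-4k}.
\]
Hence $\tau_k\leq3R^{-4k}$.

The function $\log\frac{1+y}{1-y}$ is convex on $[0,R^{-3}]$, vanishes at $0$, and is at most $\log2K$. So the cycle of weight $a_i$ adds at most $a_iR^4\log2K\leq2a_i\log K$ to $\beta$. Therefore \eqref{eq:CompletionBound} holds as soon as $\Delta$ contains $220K(J+K)+32Ks_1(\sigma)$ zeros. A permutation similarity puts the diagonal in the required order.
\end{proof}

We now give some consequences. The first contains the sufficiency part of Theorem \ref{thm:BH}, with a bound which is polynomial in all parameters.

\begin{corollary}
Let $\sigma$ satisfy the conditions of Theorem \ref{thm:BH}, and let it have gap $\delta$. Choose $\eta\in(0,1]$ such that $s_k\geq\eta\rho^k$ whenever $s_k>0$. Then $\sigma_N$ is the spectrum of a primitive matrix for every $N\geq C\kappa(n^2/\eta+\kappa)$.
\end{corollary}
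\begin{proof}
Such an $\eta$ exists because $s_k/\rho^k\to1$. If $s_k>0$ and $m\geq2$, then $s_k^m/s_{km}\leq n^m/\eta\leq(n^2/\eta)^{m-1}$. Hence $\sigma$ satisfies $\JLL(n^2/\eta)$.
\end{proof}

The second requires no gap. It says that the four classical conditions are approximately sufficient for every list.

\begin{corollary}
Let $(\rho,\lambda_2,\ldots,\lambda_n)$, with Perron root $\rho>0$, satisfy conditions \textup{(i)--(iv)} of Theorem \ref{thm:Necessary}, and let $0<\varepsilon\leq1$. Then
\[
N\big(((1+\varepsilon)\rho,\lambda_2,\ldots,\lambda_n)\big)=O\Big(\frac n\varepsilon\log\frac n\varepsilon+\frac1{\varepsilon^2}\log^2\frac n\varepsilon\Big).
\]
\end{corollary}
\begin{proof}
The new list has gap $\varepsilon/2$. Its power sums are $s_k+y_k$, where $y_k:=((1+\varepsilon)^k-1)\rho^k$ satisfies $y_k^m\leq y_{km}$. By H\"older's inequality,
\[
(s_k+y_k)^m\leq(n+1)^{m-1}\Big(\frac{s_k^m}{n^{m-1}}+y_k^m\Big)\leq(n+1)^{m-1}(s_{km}+y_{km}).
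\]
Now apply Theorem \ref{thm:Main} with $J=n+1$.
\end{proof}

The third is an exact result, in which a disc takes the place of the half-plane in Theorem \ref{thm:LS}.

\begin{corollary}\label{cor:Disc}
There is an absolute constant $C_*$ with the following property. A self-conjugate list $\sigma:=(\rho,\lambda_2,\ldots,\lambda_n)$ with $\rho\geq C_*n^{1/3}\max_{i\geq2}|\lambda_i|$ is realisable if and only if $s_1\geq0$ and $s_1^2\leq ns_2$.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. Put $r:=\max_{i\geq2}|\lambda_i|$, and suppose first that $\rho\geq nr$. Let $B$ be a real normal matrix with spectrum $(\lambda_2,\ldots,\lambda_n)$. Let $W$ be real orthogonal, with first column $n^{-1/2}(1,\ldots,1)^T$. Every entry of $W(\rho\oplus B)W^T$ is then at least $\rho/n-r\geq0$.

Now suppose that $\rho<nr$. Then $n^{2/3}>C_*$, so we may assume that $n$ is large. Subtract $\alpha:=s_1/n\in[0,2r]$ from every entry of $\sigma$, and divide by $\rho-\alpha$. If $C_*\geq8$, the resulting list $\sigma'$ has Perron root $1$, and its other entries have modulus at most $6r/\rho\leq(2n)^{-1/3}$. Its power sums satisfy
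\[
s_1'=0,\qquad0\leq s_2'\leq2n^{1/3},\qquad|s_k'-1|\leq\tfrac12\;\;(k\geq3),
\]
where $s_2'\geq0$ is the hypothesis $s_1^2\leq ns_2$. Hence $\sigma'$ satisfies $\JLL(8n^{2/3})$. It has gap $\frac13\log n$, for which $\kappa\leq5$. For large $n$, Theorem \ref{thm:Main} gives an $n\times n$ nonnegative matrix $A$ with spectrum $\sigma'$. Then $(\rho-\alpha)A+\alpha I$ realises $\sigma$.
\end{proof}

\begin{remark}
The exponent $1/3$ cannot be lowered. Let $\sigma$ consist of $\rho\geq1$ and $(n-1)/3$ copies of each cube root of $-1$. Then $s_1=\rho$ and $s_2=\rho^2$, whereas $s_3=\rho^3-(n-1)$ is negative for $\rho<(n-1)^{1/3}$.
\end{remark}

Finally, when just one power sum tends to zero, a single JLL condition gives the asymptotic value of $N(\sigma)$.

\begin{corollary}\label{cor:Boundary}
Let $\sigma^*$ be a self-conjugate list with some gap. Suppose that $s_h(\sigma^*)=0$ for some $h\geq2$, and that $s_k(\sigma^*)>0$ for $k\neq h$. Let $p$ be the least prime factor of $h$. If $\sigma\to\sigma^*$ through self-conjugate lists of the same length with $s_h(\sigma)>0$, then
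\[
N(\sigma)\sim Y:=\Big(\frac{s_{h/p}(\sigma)^p}{s_h(\sigma)}\Big)^{1/(p-1)}.
\]
\end{corollary}
\begin{proof}
We have $Y\to\infty$, and $N(\sigma)\geq Y$ by the JLL conditions. Normalise the Perron roots to $1$. Fix $K\geq\max\{K_0,h\}$ such that \eqref{eq:Mixing} holds for all $\sigma$ near $\sigma^*$, and fix $\varepsilon>0$. We use the recursion \eqref{eq:Recursion} with $\xi_k=s_k$, but with different values of $N_d$. Let $N_d$ be the least multiple of $d$ exceeding $(1+\varepsilon)Y$ if $d=h/p$, and the least multiple exceeding $\varepsilon Y/K$ otherwise.

As long as $0\leq c_d\leq s_d$, the weights $c_d/N_d$ are $O(1/Y)$. For $k\leq K$ with $k\neq h$, the sum in \eqref{eq:Recursion} is therefore $O(1/Y)$, which is less than $s_k$. For $k=h$, the term with $m=p$ is at most $(1+\varepsilon)^{1-p}s_h$. The other terms have $m>p$, so they are $O(Y^{-p})=o(s_h)$. Hence $0\leq c_k\leq s_k$ for all $k\leq K$ once $Y$ is large.

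If $k=dm>K$ with $d\leq K$, then $m-1\geq k/(2K)$, and the cycles of length $d$ contribute at most $n\,(O(1/Y))^{m-1}$ to $\tau_k$. So $\tau_k\leq R^{-4k}$ for all $k>K$ once $Y$ is large. The sum of all the weights is bounded, so $\beta=O(1)$. Proposition \ref{prop:Completion} now gives $N(\sigma)\leq(1+2\varepsilon)Y+O(1)$.
\end{proof}

\begin{example}
Laffey \cite{Laffey} considered $\sigma:=(\rho,e^{\pi i/10},e^{-\pi i/10})$. Its power sums are all positive exactly when $\rho>\rho_0:=(2\cos\frac\pi{10})^{1/9}$, and only $s_9$ vanishes at $\rho=\rho_0$. By Corollary \ref{cor:Boundary}, as $\rho$ decreases to $\rho_0$,
\[
N(\sigma)\sim\frac{(\rho_0^3+2\cos\frac{3\pi}{10})^{3/2}}{(\rho^9-\rho_0^9)^{1/2}}.
\]
\end{example}

\section{Integer matrices}

To prove Theorem \ref{thm:Integer}, we round the blocks. We continue to work with the normalised list $\sigma/\rho$, whose power sums we call $s_k$. Thus $\rho^ks_k=\sum_{d\mid k}\nu_d$. Call a power series \emph{integral} if its $k$-th coefficient lies in $\rho^{-k}\mathbb Z$ for every $k$. The polynomial $f$ is integral. By the remark after Lemma \ref{lem:LastRow}, it is enough to apply Proposition \ref{prop:Completion} with an integral leading polynomial and integral cycles.

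\begin{proof}[Proof of Theorem \ref{thm:Integer}]
Let $K$ be the least integer satisfying \eqref{eq:K} and $K\geq(8/\delta)^4$. Then $K=O(\kappa+\delta^{-4})$ and $\delta K\geq8K^{3/4}$.

We begin with the leading polynomial. Let $g_i$ and $Q$ be as in Lemma \ref{lem:Leading}, and let $\mu_0:=1-K^{-5/4}$. Round $g_i\mu_0^i$ up to the nearest $G_i\in\rho^{-i}\mathbb Z$, and put $P:=1-\sum_{i=K+1}^DG_it^i$. Define $\mu\geq\mu_0$ by $\sum G_i\mu^{-i}=1$, and put $\widetilde g_i:=G_i\mu^{-i}$. Since $R^5/\mu_0\leq e^{\delta/2}$ and $\rho\geq e^\delta$,
\[
\alpha:=\sum_{i>K}\Big(\frac{R^5}{\mu_0\rho}\Big)^i\leq\frac2\delta\,e^{-\delta K/2}\leq\exp(-3K^{3/4}).
\]
From $1\leq(\mu_0/\mu)\sum G_i\mu_0^{-i}\leq(\mu_0/\mu)(1+\alpha)$, we obtain $\mu\leq(1+\alpha)\mu_0$. Hence
\[
(1-D\alpha)g_i\leq\widetilde g_i\leq g_i+(\mu_0\rho)^{-i}.
\]
These bounds give (L1) and (L2) for $P$.

The $k$-th coefficient of $\widetilde Q:=(1-\sum\widetilde g_it^i)/(1-t)$ is $\sum_{i>k}\widetilde g_i$, and that of $Q$ is $\sum_{i>k}g_i$. So, by \eqref{eq:PhiNorm},
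\[
\|\widetilde Q-Q\|_{R^5}\leq D\alpha\|Q\|_{R^5}+D\alpha\leq\exp(-K^{3/4}).
\]
Since $P(t)=(1-\mu t)\widetilde Q(\mu t)$, Lemma \ref{lem:Leading}(ii) gives (L3).

We now choose the cycles, in order of increasing length $d\leq K$. Put $J':=J+K$, and let $N_d$ be a multiple of $d$ with $8KJ'\leq N_d\leq9KJ'$. Let $c_d$ be $s_d$ minus the contribution of the shorter cycles to $\tau_d$. Dividing $f$ by the polynomials $1-wt^{d'}$ of these shorter cycles gives an integral series $1-(c_d/d)t^d+\cdots$. Hence $c_d/d\in\rho^{-d}\mathbb Z$. Provided that $c_d\geq0$, we share the total weight $c_d/d$ as evenly as possible among $N_d/d$ cycles with weights in $\rho^{-d}\mathbb Z$.

Call $d$ \emph{light} if $\rho^dc_d\leq N_d$, and \emph{heavy} otherwise. If $d$ is light, the weights are $0$ or $\rho^{-d}$, and they contribute $\rho^{d-k}c_d$ to $\tau_k$ for $k=dm$. If $d$ is heavy, the weights are at most $2c_d/N_d$. By $\JLL(J)$, they then contribute at most
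\[
c_d(2c_d/N_d)^{m-1}\leq4^{1-m}s_k.
\]

We must check that $c_k\geq0$ at each step. Suppose first that all proper divisors of $k$ are light. Then $\rho^{d}s_{d}=\sum_{d'\mid d}\rho^{d'}c_{d'}$ for every divisor $d$ of $k$, and so $\rho^kc_k=\nu_k\geq0$. Suppose instead that some proper divisor $d$ is heavy. Then $\rho^ds_d>N_d$, and $\JLL(J)$ gives $\rho^ks_k\geq N_d^2/J\geq64K^2J'$. The light divisors contribute at most $9K^2J'\rho^{-k}\leq s_k/2$ in total, and the heavy ones at most $s_k/3$. Again $c_k\geq0$.

Now let $k>K$. By \eqref{eq:xiBound}, the weights for heavy $d$ are at most $(J')^{-x_d}/(2K)$. By \eqref{eq:TailBound}, their total contribution to $\tau_k$ is at most
\[
\sum_{m\geq2}9K(2K)^{-m}R^{-4k}\leq R^{-4k}.
\]
For light $d$, we use $c_d\leq n$ and $d\leq k/2$. Since $K$ and $n$ are both at most $e^{\delta K/8}$, the total contribution is at most $Kne^{-\delta k/2}\leq e^{-\delta k/4}\leq R^{-4k}$.

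Hence Proposition \ref{prop:Completion} applies. We have $L\leq9K^2J'$. There are at most $10KJ'\log K$ cycles, and each adds at most $\log2K$ to $\beta$. So the second term in \eqref{eq:CompletionBound} is $O(K^2J'\log K)=O(K^4J)$, as required.
\end{proof}

\section{Sharpness}\label{sec:Sharp}

In Lemma \ref{lem:Cycles}, cycles of different lengths were placed on disjoint sets of vertices, and this is what produced the factor $K$. We end with lists for which this separation is forced.

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
Put
\[
K:=\Big\lfloor\frac{\log n}{10\delta}\Big\rfloor,\qquad u:=\Big\lfloor\frac{n-1}{K}\Big\rfloor.
\]
For large $n$, the integer $K$ is large and comparable to $\kappa$. Also $u\geq n^{1/4}$, so $K\leq u^4$ and Lemma \ref{lem:Leading} applies.

The polynomial $f_0:=(1-t)Q$ has degree at most $n$. Its power sums vanish for $k\leq K$, and for $k>K$ they differ from $1$ by at most $u^{-k/(2K)}\leq\frac1{10}$. It follows that $\log Q$ is analytic for $|t|<u^{1/(2K)}$. Hence the reciprocals of the roots of $Q$ have modulus at most $u^{-1/(2K)}<e^{-\delta}$.

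Let $S$ be the set of integers $d$ with $K/3<d\leq K/2$. For small $\eta>0$, we prescribe the first $K$ power sums by
\[
s_d:=\eta^{K^2-d^2},\qquad s_{2d}:=s_d^2/J\hspace{2mm}:\hspace{6mm}d\in S,
\]
and $s_k:=0$ for all other $k\leq K$. By Newton's identities, these values are attained by changing the coefficients of $t,\ldots,t^K$ in $f_0$, and the changes tend to zero with $\eta$. Let $\sigma$ be the list of length $n$ which corresponds to the new polynomial.

The roots depend continuously on $\eta$. So, for small $\eta$, the list $\sigma$ has gap $\delta$, and the normalised power sums $s_k/\rho^k$ are uniformly close to those of $f_0$. In particular, they lie in $[0,\frac65]$ for all $k$, and in $[\frac45,\frac65]$ for $k>K$. As $J\geq2$, this gives $s_k^m\leq J^{m-1}s_{km}$ whenever $km>K$. If $km\leq K$, $m\geq2$ and $s_k>0$, then $k\in S$ and $m=2$, and equality holds. Thus $\sigma$ satisfies $\JLL(J)$.

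Suppose that a nonnegative matrix $A$ has spectrum $\sigma_N$. For $d\in S$, put $y_i(d):=(A^d)_{ii}/s_d$, so that $\sum_iy_i(d)=1$. Since $(A^d)_{ii}(A^{d'})_{ii}\leq(A^{d+d'})_{ii}$,
\[
\sum_{i=1}^Ny_i(d)y_i(d')\leq\frac{s_{d+d'}}{s_ds_{d'}}\hspace{2mm}:\hspace{6mm}d,d'\in S.
\]
The right-hand side is $1/J$ if $d=d'$. If $d\neq d'$, it is $0$ when $d+d'$ is odd, and it is $\eta^{(d-d')^2/2}/J\leq\eta^2$ when $d+d'$ is even.

The digraph of $A$ has no closed walk of length at most $K/3$. Hence every closed walk of length $d\in S$ visits $d$ distinct vertices. Moving the starting point along such a walk shows that $d(A^d)_{ii}\leq s_d$. Thus $y_i(d)\leq3/K$, and so $\sum_iy_i(d)^2\leq3/K$.

Put $\omega:=\min\{1/J,3/K\}$, and take $\eta$ so small that $|S|\eta^2\leq\omega$. By the Cauchy--Schwarz inequality,
\[
\frac{|S|^2}{N}\leq\sum_{i=1}^N\Big(\sum_{d\in S}y_i(d)\Big)^2\leq|S|\omega+|S|^2\eta^2\leq2|S|\omega.
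\]
Therefore $N\geq\frac12|S|\max\{J,K/3\}$. Since $|S|\geq K/6-1$, this is at least $c\kappa(J+\kappa)$ for a suitable absolute constant $c>0$.
\end{proof}

\begin{remark}
Taking $J=2+n/(c\kappa)$ in Theorem \ref{thm:Sharp} gives lists which are not realisable, although they satisfy the JLL conditions with $n$ replaced by $O(1+n/\kappa)$. So the logarithmic margin is needed in the NIEP itself, and not only when zeros are appended.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BenvenutiFarina} L.~Benvenuti and L.~Farina, \emph{A tutorial on the positive realization problem}, IEEE Trans. Automat. Control \textbf{49} (2004), 651--664.

\bibitem{BoyleHandelman} M.~Boyle and D.~Handelman, \emph{The spectra of nonnegative matrices via symbolic dynamics}, Ann. of Math. (2) \textbf{133} (1991), 249--316.

\bibitem{BoyleSchmieding} M.~Boyle and S.~Schmieding, \emph{Strong shift equivalence and the generalized spectral conjecture for nonnegative matrices}, arXiv:1501.04697.

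\bibitem{Cronin} A.~G. Cronin, \emph{Constructive methods for spectra with three nonzero elements in the nonnegative inverse eigenvalue problem}, arXiv:1701.04708.

\bibitem{EllardSmigoc} R.~Ellard and H.~\v{S}migoc, \emph{Diagonal elements in the Nonnegative Inverse Eigenvalue Problem}, arXiv:1702.02650.

\bibitem{Johnson} C.~R. Johnson, \emph{Row stochastic matrices similar to doubly stochastic matrices}, Linear Multilinear Algebra \textbf{10} (1981), 113--130.

\bibitem{Survey} C.~R. Johnson, C.~Mariju\'an, P.~Paparella and M.~Pisonero, \emph{The NIEP}, arXiv:1703.10992.

\bibitem{KimOrmesRoush} K.~H. Kim, N.~S. Ormes and F.~W. Roush, \emph{The spectra of nonnegative integer matrices via formal power series}, J. Amer. Math. Soc. \textbf{13} (2000), 773--806.

\bibitem{Laffey} T.~J. Laffey, \emph{A constructive version of the Boyle--Handelman theorem on the spectra of nonnegative matrices}, arXiv:1005.0929.

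\bibitem{LaffeyLoewySmigoc} T.~J. Laffey, R.~Loewy and H.~\v{S}migoc, \emph{Power series with positive coefficients arising from the characteristic polynomials of positive matrices}, arXiv:1205.1933.

\bibitem{LaffeySmigoc} T.~J. Laffey and H.~\v{S}migoc, \emph{Nonnegative realization of spectra having negative real parts}, Linear Algebra Appl. \textbf{416} (2006), 148--159.

\bibitem{ClassicExample} T.~J. Laffey and H.~\v{S}migoc, \emph{On a classic example in the nonnegative inverse eigenvalue problem}, Electron. J. Linear Algebra \textbf{17} (2008), 333--342.

\bibitem{LoewyLondon} R.~Loewy and D.~London, \emph{A note on an inverse problem for nonnegative matrices}, Linear Multilinear Algebra \textbf{6} (1978), 83--90.

\bibitem{McNewOrmes} N.~McNew and N.~Ormes, \emph{Efficient realization of nonzero spectra by polynomial matrices}, Involve \textbf{8} (2015), 1--24.

\end{thebibliography}

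\end{document}
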